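\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ro}{\mathring{\varrho}}
\newcommand{\sv}{\mathbf{s}}
\newcommand{\RR}{\mathbb{R}}
\newenvironment{stm}[1]{\par\medskip\noindent$\blacksquare$\,\underline{#1:}\ }{\hfill$\blacksquare$\par\medskip}
\newenvironment{prf}{\par\noindent{\em Proof.}\ }{\hfill$\Box$\par\medskip}

\begin{document}
\title{Contact Temperature of Closed Bipartite Quantum Schottky Systems:\\ Uniqueness and Classification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Which temperature belongs to a quantum state out of equilibrium? In Muschik's thermodynamics of bipartite systems the answer contains an undetermined propagator, and in microscopic models it depends on the thermometer. We consider all functions of density operator and Hamiltonian that give the usual temperature on canonical states. If the temperature of a compound always lies between those of its parts, it is that of the canonical state of equal energy. Neither continuity nor linearity is assumed. If the zeroth law is demanded only for uncorrelated parts, we find all continuous temperatures that can be measured by a vanishing heat exchange. They are labelled by two monotone Lipschitz functions, and those accessible to finite thermometers form a three-parameter family. We also construct a propagator that yields the unique temperature, obeys the Second Law, and drives every state of full rank to equilibrium.
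\end{abstract}

\section{Introduction}

Splitting an entropy rate into exchange and production requires a temperature. Out of equilibrium, Muschik uses the contact temperature, which is the temperature of an environment with which no net heat is exchanged \cite{M77}. In \cite{M19} he develops on this basis a quantum thermodynamics of closed bipartite Schottky systems and obtains a quantum expression for the contact temperature. That expression, and with it the entropy exchange and production, contains a propagator whose constitutive equation is only sketched. It reappears in \cite{M22}. Both papers treat the contact temperature as a state variable independent of the energy.

Several competing definitions exist. Strasberg and Winter \cite{SW} use the canonical state of equal energy, and Alipour et al.\ \cite{A} a partial derivative of the entropy. Lipka-Bartosik, Perarnau-Llobet and Brunner \cite{LPB} show that, between the extreme virtual temperatures of a state, the direction of heat flow depends on the thermometer. The closest work is that of Joye and Merkli \cite{JM}, who construct one universal thermometer and prove that its contact temperature exists and is unique. These papers study particular definitions, or the range of all readings. They do not determine which definitions are compatible with the composition of systems.

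We solve this problem for finite-dimensional systems. Theorem 1 shows that a relation between the temperatures of whole and parts, already present in \cite{M19}, admits exactly one temperature. Theorems 2 and 3 list all the further possibilities that arise when correlations are excluded. Theorem 4 supplies a constitutive equation for arbitrary interactions and entangled states.

Sect.~\ref{US} fixes the settings. Sect.~\ref{CS} treats compound systems with arbitrary correlations, and sect.~\ref{DS} decomposed systems in product states. Constitutive equations follow in sect.~\ref{CE}. After a summary, two appendices give the necessity proofs for Theorems 2 and 3.

\section{Undecomposed Systems}\label{US}
\subsection{Exchanges and entropy production}

We set $\hbar=k_B=1$. A {\em system} is a finite-dimensional Hilbert space with a Hamiltonian $H$ that is not a multiple of the identity. A {\em state} is a density operator of full rank. All temperatures are given by their reciprocals, which may have either sign. The canonical state is $\gamma_\beta=e^{-\beta H}/Z$. Its energy decreases strictly with $\beta$ from $E_{\max}$ to $E_{\min}$, so
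\begin{equation}\label{star}
\Tr(H\gamma_{\beta^*})=\Tr(H\varrho)
\end{equation}
defines a continuous function $\beta^*(\varrho,H)$.

The modified von Neumann equation of \cite{M19} is
\begin{equation}\label{vN}
\dot\varrho=-i[H,\varrho]+\ro_{iso}+\ro_{ex},\qquad \Tr(H\ro_{iso})=0 .
\end{equation}
Both propagators are traceless, and isolation removes $\ro_{ex}$. Let $S=-\Tr(\varrho\ln\varrho)$, and let $\theta=1/\Theta$ be the reciprocal contact temperature. Heat exchange, entropy exchange and entropy production are
\begin{equation}
\dot Q=\Tr(H\ro_{ex}),\qquad \Xi=\theta\dot Q,\qquad \Sigma=\dot S-\Xi .
\end{equation}
The demand that isolation leave $\Sigma$ unchanged gives Muschik's expression
\begin{equation}\label{Mus}
\theta=-\frac{\Tr(\ro_{ex}\ln\varrho)}{\Tr(H\ro_{ex})}.
\end{equation}

\subsection{Contact temperature}

The undecomposed description knows only $\varrho$ and $H$. It refers to no basis, tensor factorization or zero of energy.

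\begin{stm}{Setting I}
A {\em temperature function} assigns a real number $\theta(\varrho,H)$ to every state of every system, with
\[
\theta(U\varrho U^\dagger,UHU^\dagger+c)=\theta(\varrho,H),\qquad \theta(\gamma_\beta,H)=\beta
\]
for all unitary maps $U$ and all real $c,\beta$. It is {\em continuous} if it is jointly continuous in $(\varrho,H)$ in each dimension.
\end{stm}

In ordinary quantum mechanics, the heat received from an independently prepared environment of reciprocal temperature $\beta$ is linear in $\varrho$. The defining property of a contact temperature then takes the following form, which is used only for Theorems 2 and 3.

\begin{stm}{Setting II}
A temperature function is {\em calorimetric} if for each $H$ and $\beta$ there is a self-adjoint $J_\beta$ with
\[
\sgn\Tr(J_\beta\varrho)=\sgn\big(\theta(\varrho,H)-\beta\big)
\]
for all states $\varrho$.
\end{stm}

The functional $\Tr(J_\beta\,\cdot)$ changes sign inside the open cone of positive definite operators. Hence $\theta$ determines $J_\beta$ up to a positive factor.

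\section{Compound Systems}\label{CS}
\subsection{The zeroth law}

Write $H^1\boxplus H^2=H^1\otimes1+1\otimes H^2$. For a state $\varrho$ of this compound, with reduced states $\varrho^1,\varrho^2$, put $\theta^A=\theta(\varrho^A,H^A)$.

\begin{stm}{Setting III}
The {\em mean value property} is
\begin{equation}\label{mean}
\min(\theta^1,\theta^2)\le\theta(\varrho,H^1\boxplus H^2)\le\max(\theta^1,\theta^2).
\end{equation}
The {\em zeroth law} is the special case $\theta^1=\theta^2$ of (\ref{mean}).
\end{stm}

Inequality (\ref{mean}) is the bipartite form of the ordering of contact temperatures in Appendix 2 of \cite{M19}. It expresses that an environment which heats both parts also heats the whole. We impose nothing on interacting sub-systems. By induction, both properties extend to any number of parts.

\begin{stm}{Theorem 1}
For a temperature function the following are equivalent:
\begin{enumerate}
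\item[(a)] the mean value property holds for all bipartite states;
\item[(b)] $\theta$ is continuous and the zeroth law holds for all bipartite states;
\item[(c)] $\theta(\varrho,H)=\beta^*(\varrho,H)$ for all $\varrho$ and $H$.
\end{enumerate}
Statement (c) includes all interacting Hamiltonians $H^1\boxplus H^2+H^{12}$.
\end{stm}

For the proof we construct two states of a large compound that are equivalent by Setting I but have different reduced states.

\subsection{Redistribution among the sub-systems}

The first lemma hides the entropy change of a process in the correlations between two registers. It uses the quantum one-time pad \cite{AMTW}.\footnote{Correlations with auxiliary systems are used in a similar spirit in \cite{Mue} to single out the free energy.} We write $\tau$ for maximally mixed states.

\begin{stm}{Lemma 1}
Let $\Omega,\Omega'$ be states of a system $H_{tot}$ with the same energy distribution, and let $[\Omega',H_{tot}]=0$. One can adjoin two registers $A,B$ with zero Hamiltonian and find states $\tilde\Omega,\tilde\Omega'$, related by a unitary commuting with $H_{tot}$, such that
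\[
\Tr_B\tilde\Omega=\Omega\otimes\tau_A,\qquad \Tr_A\tilde\Omega=\Omega\otimes\tau_B,
\]
and likewise for the primed states.
\end{stm}

\begin{prf}
Let $P_1,\dots,P_g$ be the spectral projections of $H_{tot}$, with ranges $\mathcal K_e$. Let $\Omega'_e$ be the normalized restriction of $\Omega'$ to $\mathcal K_e$. Put
\[
A=\mathbb C^g\otimes\bigotimes_e\mathcal K_e,\qquad \alpha=\tau\otimes\bigotimes_e\Omega'_e,\qquad C=\operatorname{diag}(e^{2\pi ik/g})_{k=1}^g .
\]
On $\mathcal K_e\otimes A$, let $V$ apply $C^e$ to $\mathbb C^g$ and swap the system with the factor $\mathcal K_e$ of $A$. This unitary commutes with $H_{tot}$. Since $\Tr C^{e-e'}=0$ for $e\ne e'$,
\[
\Tr_A V(\Omega\otimes\alpha)V^\dagger=\sum_e\Tr(P_e\Omega)\,\Omega'_e=\Omega' .
\]
Let $W_k$ be the $(\dim A)^2$ Weyl operators on $A$. The average of the conjugations by them maps every density operator to $\tau_A$. Put $W=\sum_kW_k\otimes|k\rangle\langle k|_B$. For any operator $Y$ on the system and $A$, the operator $\tilde Y=W(Y\otimes\tau_B)W^\dagger$ satisfies
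\[
\Tr_B\tilde Y=(\Tr_AY)\otimes\tau_A,\qquad \Tr_A\tilde Y=(\Tr_AY)\otimes\tau_B .
\]
Apply this to $\Omega\otimes\alpha$ and to $V(\Omega\otimes\alpha)V^\dagger$. The resulting states have full rank and are related by $WVW^\dagger$.
\end{prf}

The second lemma uses two-level systems as an energy store. Let $f_\omega(\beta)=1/(1+e^{\beta\omega})$.

\begin{stm}{Lemma 2}
Let $H$ be diagonal with eigenvalues $E_j=k_j\cdot\omega$, where $k_j\in\mathbb Z^r$ and $\omega\in(0,\infty)^r$. Fix a state $\varrho$, a real $b$ and a compact interval $I$. There is an $n$ with the following property. For each $c\in I$, some compound of $H$ with $nr$ auxiliary systems has two states, related by an energy-conserving unitary, whose reduced states are
\begin{enumerate}
\item[(i)] $\varrho$ and canonical states at $b$, in the first;
\item[(ii)] $\gamma_c$ and canonical states at $b_1,\dots,b_r$, in the second.
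\end{enumerate}
Here
\begin{equation}\label{bi}
f_{\omega_i}(b_i)=f_{\omega_i}(b)+\frac{v_i}{n},\qquad v=\sum_j(\varrho-\gamma_c)_{jj}\,k_j .
\end{equation}
\end{stm}

\begin{prf}
Take $n\geq2$ qubits of each gap $\omega_i$. Let $\Omega$ be the product of $\varrho$ with their canonical states at $b$. Its diagonal describes a random level $j$ and, independently, a vector $N$ of binomial excitation numbers.

Let $L=\max_{j,l}\|k_j-k_l\|_\infty$, and let $G$ be the event that all $N_i$ lie in $[L,n-L]$. Choose $\eta>0$ below all eigenvalues of all $\gamma_c$, $c\in I$. Choose $n$ so large that $\Pr(G)>1-\eta$. By an independent coin toss, select an event $G'\subset G$ of probability $1-\eta$. Let $l$ be a further independent level, with probabilities $(\gamma_c-\eta\varrho)_{ll}/(1-\eta)$. Define
\[
(j',N')=\begin{cases}(l,\ N+k_j-k_l)&\text{on }G',\\ (j,\ N)&\text{otherwise.}\end{cases}
\]
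Then $j'$ is distributed according to $\gamma_c$, and every possible pair has positive probability. Moreover $k_{j'}+N'=k_j+N$. So the total energy is unchanged, and the mean of $N'$ is that of $N$ plus $v$.

Let $\Omega'$ be the diagonal state that spreads the probability of $(j',N')$ uniformly over the corresponding qubit configurations. Its reduced states are those in (ii). Apply Lemma 1, and count $A$ as part of one qubit and $B$ as part of another. A canonical qubit state tensored with $\tau$ is canonical for the enlarged system, at the same temperature.
\end{prf}

\subsection{Proof of Theorem 1}

Statement (c) implies (a) and (b), because the canonical energy is additive and strictly decreasing in $\beta$.

\medskip\noindent
{\em (a) implies (c).} Let $H$ have dimension $d$, put $b=\theta(\varrho,H)$, and suppose $b>\beta^*$. Choose $c\in(\beta^*,b)$. The vectors $\mathbf E=(E_j)$ and $u=((\varrho-\gamma_c)_{jj})$ in $\RR^d$ satisfy $\mathbf E\cdot u>0$.

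There is a basis $w_1,\dots,w_d$ of $\RR^d$ with all $\mathbf E\cdot w_i>0$ in which $u$ has positive coordinates. For example, take the vertices of a simplex centred at $u$ in the hyperplane $\mathbf E\cdot w=\mathbf E\cdot u$. These conditions are open, so the $w_i$ may be chosen rational. After dividing them by a common integer, the $j$th unit vector has integer coordinates $k_j$ in this basis, for every $j$.

Put $\omega_i=\mathbf E\cdot w_i$. Then $E_j=k_j\cdot\omega$, and the $v_i$ in (\ref{bi}) are the coordinates of $u$. Hence all $b_i<b$. By (a), the first state of Lemma 2 has $\theta=b$ and the second has $\theta<b$. This contradicts Setting I. If $b<\beta^*$, take $c\in(b,\beta^*)$ and construct the basis for $-u$, which reverses the inequalities.

\medskip\noindent
{\em (b) implies (c).} By continuity it suffices to treat rational eigenvalues, for which we may take $r=1$. Put $b=\theta(\varrho,H)$, let $I$ have the ends $b$ and $\beta^*$, and take $n$ from Lemma 2. The equation
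\begin{equation}\label{bal}
\Tr(H\varrho)+n\omega f_\omega(b)=\Tr(H\gamma_c)+n\omega f_\omega(c)
\end{equation}
has a solution $c\in I$. For it, (\ref{bi}) gives $b_1=c$. The zeroth law assigns $b$ to the first state and $c$ to the second, so $b=c$ by Setting I. Now (\ref{bal}) gives $b=\beta^*$.\hfill$\Box$

\subsection{Internal energy and compound deficiency}\label{CO}

By Theorem 1, a contact temperature satisfying Setting I and (\ref{mean}) cannot be independent of the energy. Independence requires data beyond $\varrho$ and $H$, such as the nature of the partition.\footnote{The compound states in \cite{M19} are diagonal in a product basis. For $[\varrho,H]=0$ our proof uses only such states, since $V$ and $W$ permute basis vectors up to phases.}

The exchanges are now determined as well. Let $D(\varrho\|\sigma)=\Tr\varrho(\ln\varrho-\ln\sigma)$. If $\varrho$ and $\gamma_\theta$ have equal energies, then $D(\varrho\|\gamma_\theta)=S(\gamma_\theta)-S(\varrho)$. Also $dS(\gamma_\theta)=\theta\,dE$ at fixed $H$. Thus Theorem 1 forces the expressions that are familiar for $\beta^*$, cf.\ \cite{SW}:
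\begin{equation}
\Xi=\frac{d}{dt}S(\gamma_\theta),\qquad \Sigma=-\frac d{dt}D(\varrho\|\gamma_\theta).
\end{equation}
For fixed $H=H^1\boxplus H^2$, the states $\gamma^1_{\theta^1}\otimes\gamma^2_{\theta^2}$ and $\gamma_\theta$ have equal energies. Therefore
\begin{equation}
\Xi^1+\Xi^2-\Xi=-\frac d{dt}\Big[D(\gamma^1_{\theta^1}\|\gamma^1_\theta)+D(\gamma^2_{\theta^2}\|\gamma^2_\theta)\Big].
\end{equation}
The inequality $\Xi^1+\Xi^2\ge\Xi$ of \cite{M19} holds exactly when this bracket does not increase.

Finally, the propagators of \cite{M19} change only the weights of $\varrho$, so they commute with it. This is too restrictive. Take $H=-\omega\sigma_z/2$ with $\omega>0$, and a Bloch vector $r\mathbf n$ with $|\mathbf n|=1$, $0<r<1$ and $0<n_z<1$. A traceless operator commuting with $\varrho$ is a multiple of $\mathbf n\cdot\boldsymbol\sigma$. Then (\ref{Mus}) gives
\[
\theta=\frac{2\operatorname{artanh}r}{\omega n_z}\ >\ \frac{2\operatorname{artanh}(rn_z)}{\omega}=\beta^* .
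\]
So a temperature function can satisfy both (\ref{Mus}) and (\ref{mean}) for all states only if $\ro_{ex}$ also rotates eigenvectors. Such a propagator is constructed in sect.~\ref{CE}.

\section{Decomposed Systems}\label{DS}
\subsection{All contact temperatures}

We now require the zeroth law only for product states $\varrho^1\otimes\varrho^2$. For $\sv=(s_+,s_-)$ with $s_+\ge s_-$, define
\begin{equation}
\hat\varrho(u)=\Tr(\varrho e^{uH}),\qquad
M_\varrho(\sv)=\frac{\ln\hat\varrho(s_+)-\ln\hat\varrho(s_-)}{s_+-s_-}.
\end{equation}
Difference quotients at coinciding points always mean derivatives.\footnote{$e^{M_\varrho}$ is a Gini mean of the numbers $e^{E_j}$. For such means and their characterization by homogeneity see \cite{AD}; for monotone additive functions of distributions see \cite{MPST}. Here the Hamiltonian is a second variable, and neither a form of $J_\beta$ nor its monotonicity in the energy is assumed.} The number $M_\varrho$ is the average over $[s_-,s_+]$ of $(\ln\hat\varrho)'$, which increases strictly from $E_{\min}$ to $E_{\max}$. So $M_\varrho$ increases strictly in each argument. It is additive on product states, and
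\[
M_{\gamma_\beta}(\sv)=M_{\gamma_0}(\sv-\beta),\qquad \sv-\beta:=(s_+-\beta,\ s_--\beta).
\]

\begin{stm}{Theorem 2}
The continuous calorimetric temperature functions that obey the zeroth law for product states correspond one-to-one to the pairs of real functions $s_+\ge s_-$ with
\begin{equation}\label{lip}
0\le s_\pm(\beta')-s_\pm(\beta)\le\beta'-\beta\qquad(\beta<\beta').
\end{equation}
The value $\theta(\varrho,H)$ is the unique zero of
\begin{equation}\label{Psi}
\Psi(\beta)=M_{\gamma_\beta}(\sv(\beta))-M_\varrho(\sv(\beta)).
\end{equation}
The pair $s_\pm\equiv0$ gives $\beta^*$.
\end{stm}

\begin{prf}
Appendix 1 shows that every such temperature function arises from exactly one pair. Conversely, let a pair satisfy (\ref{lip}). Then $\Psi=M_{\gamma_0}(\sv-\beta)-M_\varrho(\sv)$ is continuous and non-increasing. It decreases strictly, since $s_+$ and $s_+-\beta$ cannot both be constant on an interval.

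Let $\beta\to\infty$. If $s_+\to\infty$, then $M_\varrho(\sv)\to E_{\max}$, while $M_{\gamma_0}(\sv-\beta)\le M_{\gamma_0}(\sv(0))<E_{\max}$. Otherwise $M_{\gamma_0}(\sv-\beta)\to E_{\min}$, while $M_\varrho(\sv)\ge M_\varrho(\sv(0))>E_{\min}$. In both cases $\Psi$ becomes negative. The same argument with $s_-$ shows that $\Psi$ becomes positive as $\beta\to-\infty$.

So $\Psi$ has a unique zero, which is continuous in $(\varrho,H)$ and satisfies Setting I. Additivity of $\Psi$ gives the zeroth law, and even (\ref{mean}), for product states. Finally, $\Psi(\beta)$ has the sign of
\begin{equation}\label{q}
q(\varrho,\gamma_\beta),\qquad\text{where}\quad
q(\varrho,\sigma)=\frac{\hat\varrho(s_-)\hat\sigma(s_+)-\hat\varrho(s_+)\hat\sigma(s_-)}{s_+-s_-}.
\end{equation}
This is linear in $\varrho$, which gives Setting II.
\end{prf}

From (\ref{q}), the operator $J_\beta$ has the form
\begin{equation}\label{J}
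J_\beta=\begin{cases}c_+e^{s_+H}+c_-e^{s_-H},\quad c_+c_-\ne0,&\text{if }s_+>s_-,\\
(c_0+c_1H)e^{s_+H},\quad c_1\ne0,&\text{if }s_+=s_-.\end{cases}
\end{equation}

\subsection{Thermometers and internal heat exchange}

We say that $\theta$ has {\em finite thermometers} if for each $H$ there are a finite-dimensional $H^\Box$ and a unitary $U$ commuting with $H\boxplus H^\Box$ such that
\[
Q=\Tr\big[H\,U(\varrho\otimes\gamma^\Box_\beta)U^\dagger\big]-\Tr(H\varrho)
\]
has the sign of $\theta(\varrho,H)-\beta$. Here $H^\Box$ and $U$ must not depend on $\varrho$ or $\beta$.

We say that $\theta$ {\em governs internal exchange} if for each $H$ there is a mixture of energy-conserving unitaries on two copies with the following property. For every product $\varrho\otimes\sigma$, the heat received by the first copy has the sign of $\theta(\varrho,H)-\theta(\sigma,H)$.

\begin{stm}{Theorem 3}
A temperature function of Theorem 2 has finite thermometers if and only if
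\begin{equation}\label{aff}
s_\pm(\beta)=s_\pm(0)+a\beta
\end{equation}
with a common slope $a\in[0,1]$. It governs internal exchange if and only if (\ref{aff}) holds with $a=0$.
\end{stm}

\begin{prf}
Necessity is shown in Appendix 2. Assume (\ref{aff}), and write $s^0_\pm=s_\pm(0)$. Give the thermometer levels $|j,k\rangle$ of energy $(1-a)E_k-aE_j$. The vectors $|j\rangle|j,k\rangle$ and $|k\rangle|k,j\rangle$ then have the same total energy $(1-a)(E_j+E_k)$. For $E_j\ne E_k$, let $U$ rotate the plane they span with transition probability
\[
w_{jk}=\varepsilon\,\frac{e^{s^0_-E_j+s^0_+E_k}-e^{s^0_+E_j+s^0_-E_k}}{(s^0_+-s^0_-)(E_k-E_j)} .
\]
This is symmetric in $j,k$ and lies in $(0,1)$ for small $\varepsilon>0$. The planes are mutually orthogonal, and $U$ is the identity on their complement. The initial state has no off-diagonal element within any plane. Hence
\[
Q=\frac1{Z^\Box}\sum_{E_j\ne E_k}\varrho_{jj}\,e^{-\beta E_k+a\beta(E_j+E_k)}\,w_{jk}(E_k-E_j)
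=\frac{\varepsilon Z}{Z^\Box}\,q(\varrho,\gamma_\beta),
\]
which has the required sign.

For $a=0$, rotate instead the planes spanned by $|j\rangle|k\rangle$ and $|k\rangle|j\rangle$ in two copies, with the same $w_{jk}$. An equal mixture of $U$ and $U^\dagger$ cancels the interference terms and gives the heat $\varepsilon q(\varrho,\sigma)$. This has the sign of $M_\sigma(\sv)-M_\varrho(\sv)$. Since $M_\varrho(\sv)=M_{\gamma_0}(\sv-\theta(\varrho,H))$, that is the sign of $\theta(\varrho,H)-\theta(\sigma,H)$.
\end{prf}

\subsection{An example}

The thermometers just constructed have a property that the one of Joye and Merkli lacks. For the spectrum $0,1,\dots,d-1$, populations $p_j$ and $\beta=\ln2$, Theorem 1 of \cite{JM} gives
\[
Q=\frac12\sum_{j<k}\big(2^{j-k}p_j-p_k\big)=\frac12\sum_jp_j\big(1-2^{j+1-d}-j\big).
\]
This vanishes for $d=3$ and $p=(6,5,1)/12$, so that state has reciprocal contact temperature $\ln2$. The same is true of the canonical state $(8,1)/9$ of a qubit with gap $3$. Their product has the non-degenerate spectrum $0,\dots,5$ and populations $(48,40,8,6,5,1)/108$. For it, $Q=-1/216$. So the zeroth law fails for this thermometer even without correlations.

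\section{Constitutive Equations and Equilibria}\label{CE}

Let $H$ be any time-independent Hamiltonian, interacting or not, and put $\theta=\beta^*$ and $E=\Tr(H\varrho)$. Define
\[
\gamma=\gamma_\theta,\qquad \Delta=\varrho-\gamma,\qquad X=\ln\varrho-\ln\gamma,\qquad
h=\frac{H-E}{\Tr[\gamma(H-E)^2]},
\]
so that $d\gamma/dE=\gamma h$. Put $\zeta=\Tr(\gamma hX)/\Tr(\Delta X)$, with $\zeta=0$ at $\Delta=0$. For a rate $\Gamma>0$ and an environment at $\beta$, we choose
\begin{equation}\label{con}
\ro_{iso}=-\Gamma\Delta,\qquad \ro_{ex}=\dot Q\,(\gamma h-\zeta\Delta),\qquad
\dot Q=\frac{\Gamma\tanh(\theta-\beta)}{2\|h\|}.
\end{equation}
The first propagator is a relaxation term of the type introduced in \cite{BGK}. The term with $\zeta$ prevents the exchange from producing entropy.

\begin{stm}{Theorem 4}
For every initial state, (\ref{vN}) and (\ref{con}) have a unique solution, which remains a state for all $t\ge0$. Its heat exchange is the $\dot Q$ of (\ref{con}). Whenever $\dot Q\neq0$, expression (\ref{Mus}) equals $\beta^*$. With or without isolation,
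\[
\Sigma=\Gamma\,[D(\varrho\|\gamma)+D(\gamma\|\varrho)]\ge0 .
\]
The solution converges exponentially to $\gamma_\beta$, or under isolation to the canonical state of the initial energy.
\end{stm}

\begin{prf}
We have $\Tr\Delta=\Tr(H\Delta)=\Tr(\gamma h)=0$ and $\Tr(H\gamma h)=1$, which gives the trace and energy balances. By the choice of $\zeta$, $\Tr(\ro_{ex}X)=0$. Hence $-\Tr(\ro_{ex}\ln\varrho)=\theta\dot Q$ and $\Sigma=\Gamma\Tr(\Delta X)$, as claimed.

Next we bound $\zeta$. Operator concavity of the logarithm gives
\[
R:=\int_0^\infty(\gamma+u)^{-1}\Delta(\gamma+u)^{-1}du-X\ \ge\ 0 .
\]
The traces of the integral against $\gamma$ and $\gamma h$ are $\Tr\Delta=0$ and $\Tr(h\Delta)=0$. Therefore
\[
|\Tr(\gamma hX)|=|\Tr(\gamma hR)|\le\|h\|\Tr(\gamma R)=\|h\|D(\gamma\|\varrho),
\]
and so $|\zeta|\le\|h\|$.

Numerator and denominator of $\zeta$ are smooth and locally $O(\|\Delta\|^2)$, so their gradients are $O(\|\Delta\|)$. The denominator is at least $\|\Delta\|_1^2$ by Pinsker's inequality. Thus $\zeta\Delta$ is continuous and has a locally bounded gradient off the curve $\Delta=0$. The vector field is therefore locally Lipschitz.

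With $\nu=\Gamma+\zeta\dot Q\in[\Gamma/2,3\Gamma/2]$, the equation of motion reads
\[
\dot\varrho=-i[H,\varrho]-\nu\varrho+\gamma(\nu+\dot Qh).
\]
The last term is positive semidefinite, since $\|\dot Qh\|\le\Gamma/2$. The smallest eigenvalue of $\varrho$ is thus at least $e^{-3\Gamma t/2}$ times its initial value, and the solution is global.

Finally, $\dot\gamma=\dot Q\gamma h$ gives $\dot\Delta=-i[H,\Delta]-\nu\Delta$, so $\|\Delta(t)\|_1\le e^{-\Gamma t/2}\|\Delta(0)\|_1$. Under isolation $E$ is constant. Otherwise it obeys the closed scalar equation $\dot E=\dot Q(E)$ and moves monotonically towards $E_\beta=\Tr(H\gamma_\beta)$. Since $d\theta/dE<0$, we have $|\dot Q|\ge{\rm const}\cdot|E-E_\beta|$ on the compact interval traversed. So this convergence is exponential too.
\end{prf}

\section{Summary}

For continuous calorimetric temperature functions, the requirements on bipartite systems leave the following freedom.
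\begin{center}
\begin{tabular}{ll}
requirement & possible temperatures\\ \hline
zeroth law for product states & two functions $s_\pm$ with (\ref{lip})\\
the same, with finite thermometers & three parameters $s_\pm(0),a$\\
the same, with internal exchange & two parameters $s_\pm(0)$\\
zeroth law for all states & only $\beta^*$
\end{tabular}
\end{center}
The last line needs no calorimetric assumption, and under (\ref{mean}) it needs no continuity. It replaces the propagator-dependent expression (\ref{Mus}) by the state function (\ref{star}). The propagators (\ref{con}) show that this temperature is compatible with (\ref{Mus}), the Second Law and relaxation to equilibrium.

The results concern states of full rank in finite dimensions. Temperatures that depend on data beyond $\varrho$ and $H$ are not classified. Equation (\ref{con}) is a nonlinear phenomenological law for the compound as a whole, and no microscopic derivation of it is claimed.

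\section{Appendices}
\subsection{Appendix 1: Necessity in Theorem 2}

Let $\theta$ be continuous and calorimetric and obey the zeroth law for product states. In Steps 1 to 4, $\beta$ is fixed.

\medskip\noindent
{\em Step 1: linear functionals.} Put $x_\varrho(u)=\hat\varrho(u)/\hat\gamma_\beta(u)$. Let $W_H$ be the real space with basis $e^{uE}/\hat\gamma_\beta(u)$, where $E$ runs through the distinct eigenvalues. The positive multiples of the $x_\varrho$ form an open cone $P_H\subset W_H$ containing $1$. We have $x_{\varrho\otimes\sigma}=x_\varrho x_\sigma$, and $W_{H\boxplus H'}$ is spanned by the products $W_HW_{H'}$.

By Setting I, averaging $J_\beta$ over the unitaries commuting with $H$ preserves Setting II. So $J_\beta$ is a function of $H$. It defines a linear functional $\ell_H\ne0$ on $W_H$ with
\[
\sgn\ell_H(x_\varrho)=\sgn(\theta(\varrho,H)-\beta).
\]
Its kernel $K_H$ contains $1$ and is therefore spanned by $K_H\cap P_H$. The zeroth law gives
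\begin{equation}\label{A1}
K_HK_{H'}\subset K_{H\boxplus H'},\qquad
\sgn\ell_{H\boxplus H}(x^2)=\sgn\ell_H(x)\quad(x\in P_H).
\end{equation}
By the first relation, the restriction of $\ell_{H\boxplus H'}$ to $W_H$ is $c\,\ell_H$ for some real $c$, and likewise for $H'$. If $H'=H$, then $c>0$. Indeed, take $\ell_H(z)=1$ and $x=1+\varepsilon z$ in the second relation. Then $2c\varepsilon+O(\varepsilon^2)$, a polynomial of degree at most two, has the sign of $\varepsilon$ near $0$.

Fix a system $G$. The functionals of $2^k$ copies of $G$ can thus be rescaled by positive factors so that each extends the preceding one. They define one functional $\ell$ on the algebra $\mathcal A$ generated by $W_G$. Its kernel is a subalgebra containing $1$. The union $P$ of the cones is closed under products, and $\sgn\ell(x^2)=\sgn\ell(x)$ on $P$.

\medskip\noindent
{\em Step 2: two positive characters.} We begin with the standard treatment of the sine addition law, see \cite{St}. Choose $z$ with $\ell(z)=1$ and put $m(x)=\ell(xz)-\ell(x)\ell(z^2)/2$. Since $\ell$ vanishes on $(x-\ell(x)z)(y-\ell(y)z)$,
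\begin{equation}\label{sine}
\ell(xy)=\ell(x)m(y)+m(x)\ell(y).
\end{equation}
Comparing $\ell((xy)z)$ with $\ell(x(yz))$ gives
\[
m(xy)-m(x)m(y)=\ell(x)\,[m(yz)-m(y)m(z)].
\]
Setting $y=z$ evaluates the bracket, and we obtain
\[
m(xy)=m(x)m(y)+\lambda\,\ell(x)\ell(y),\qquad\lambda=m(z^2)-m(z)^2 .
\]
Hence $\chi_\pm=m\pm\sqrt\lambda\,\ell$ are multiplicative, with $\chi_\pm(1)=1$.

From $\ell(x^2)=2\ell(x)m(x)$ we get $m(x)>0$ for $x\in P$ with $\ell(x)\ne0$. By continuity on each of the finite-dimensional cones, $m\ge0$ on $P$. If $\lambda<0$, then $m=\operatorname{Re}\chi_+$, and $\chi_+(x)$ is not real for some $x\in P$. Some power of this $x$ would have $m<0$. So $\lambda\ge0$.

We claim that $\chi_\pm\ge0$ on $P$. For $\lambda=0$ this is already shown. For $\lambda>0$, choose $y\in P$ near $1$ with $\chi_+(y)>\chi_-(y)>0$. For $x\in P$,
\[
0\le2m(xy^n)=\chi_+(x)\chi_+(y)^n+\chi_-(x)\chi_-(y)^n ,
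\]
and $n\to\infty$ gives $\chi_+(x)\ge0$. The same argument applies to $\chi_-$.

\medskip\noindent
{\em Step 3: spectra on a lattice.} Let the eigenvalues of $H$ be multiples of $\omega$, the lowest being $0$ and the highest $N\omega$. Let $R_\omega$ consist of three qubits of gap $\omega$, and take $G=H\boxplus R_\omega$. The function
\[
y(u)=\frac1{1+e^{(\beta-u)\omega}}
\]
maps $[-\infty,\infty]$ increasingly onto $[0,1]$. The space $W_{R_\omega}$ consists of the polynomials in $y$ of degree at most three. Both $y$ and $1-y$ lie in the closure of $P_G$, so $a_\pm:=\chi_\pm(y)\in[0,1]$.

Every element of $W_H$ is a polynomial in $y$ divided by $\sum_jd_jy^j(1-y)^{N-j}$, where $d_j$ is the multiplicity of $j\omega$. This denominator is positive on $[0,1]$. So each $x\in\mathcal A$ equals $F(y)$, where $F=F_1/F_2$ with polynomials $F_1,F_2$ and $F_2>0$ on $[0,1]$. To the identity $xF_2(y)=F_1(y)$ apply $\chi_\pm$ if $\lambda>0$, or $m$ and (\ref{sine}) if $\lambda=0$. In both cases
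\begin{equation}\label{A2}
\ell(x)=\ell(y)\,\frac{F(a_+)-F(a_-)}{a_+-a_-}.
\end{equation}
In particular $\ell(y)\ne0$, so $\ell$ restricts to a nonzero multiple of $\ell_{R_\omega}$. Since
\[
\ell(y^2)/\ell(y)=a_++a_-,\qquad \ell(y^3)/\ell(y)=(a_++a_-)^2-a_+a_- ,
\]
the unordered pair $a_\pm$ is determined by $K_{R_\omega}$ and does not depend on $H$. Write it as $y(s^\omega_\pm)$ with $-\infty\le s_-^\omega\le s_+^\omega\le\infty$. By (\ref{A1}), if (\ref{A2}) does not vanish identically on $W_H$, its kernel there is exactly $K_H$.

Call $\omega$ {\em regular} unless $s^\omega_+=s^\omega_-\in\{-\infty,\infty\}$. For regular $\omega$, (\ref{A2}) is nonzero on $1/\hat\gamma_\beta\in W_H$, whose derivative is negative. Hence
\begin{equation}\label{A3}
K_H=\{x\in W_H:\ x(s^\omega_+)=x(s^\omega_-)\},
\end{equation}
where the condition means $x'(s_+^\omega)=0$ if the points coincide. Taking $H=R_{\omega'}$ shows that every integer multiple $\omega'$ of a regular $\omega$ has the same pair. For $\omega=2^{-k}$ there are thus two alternatives: all $\omega$ are regular with one common pair, or all sufficiently small $\omega$ are irregular.

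\medskip\noindent
{\em Step 4: the pair is finite.} Suppose an infinite value occurs. In either alternative, there is a sequence $\omega\to0$ along which the pair is a constant $(s_+,s_-)$ with $s_-=-\infty$ or $s_+=\infty$.

Assume $s_-=-\infty$ and take $H_\omega=\operatorname{diag}(0,\omega,1)$. Describe diagonal states by $r_j=\varrho_{jj}/(\gamma_\beta)_{jj}$, $j=0,1,2$, up to a common factor. The limit $H_0$ has two distinct levels, so $K_{H_0}=\RR1$. There, $\theta=\beta$ requires
\begin{equation}\label{A4}
r_2=(r_0+r_1)/2 .
\end{equation}

If $s_+=-\infty$, the quotient in (\ref{A2}) is $F'(0)=r_1-r_0$. So the states with $r=(1,1,2)$ have $\theta=\beta$. Their limit violates (\ref{A4}), contradicting continuity.

If $s_+>-\infty$, condition (\ref{A3}) reads $r_0=\sum_jw_jr_j$. Here $w$ is the canonical distribution at $\beta-s_+$, or $(0,0,1)$ if $s_+=\infty$. It converges as $\omega\to0$, with $\lim w_2>0$. For a small fixed $\varepsilon>0$, the states with $r=(1,\,1+\varepsilon,\,1-\varepsilon w_1/w_2)$ have $\theta=\beta$. Their limit is a state that again violates (\ref{A4}).

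The case $s_+=\infty$ is the mirror image, with $\operatorname{diag}(0,1-\omega,1)$. So there is a unique finite pair $\sv(\beta)$ for which (\ref{A3}) holds for all dyadic spectra.

For these spectra, $\ell_H$ and the functional $q(\cdot,\gamma_\beta)$ of (\ref{q}) have the same kernel, and both are positive on $\gamma_{\beta+1}$. Thus
\begin{equation}\label{A5}
\sgn(\theta(\varrho,H)-\beta)=\sgn\Psi(\beta).
\end{equation}
For general $H$, approximation by dyadic spectra shows that $\ell_H\ge0$ on the states with $q>0$ and $\ell_H\le0$ on those with $q<0$. So $\ell_H\neq0$ is a positive multiple of $q$, and (\ref{A5}) holds for all systems.

\medskip\noindent
{\em Step 5: dependence on $\beta$.} Let $\beta<\beta'$, with pairs $\sv,\sv'$. No state has both $\theta<\beta$ and $\theta>\beta'$. By (\ref{A5}), the inequalities
\begin{equation}\label{A6}
M_Y(\sv-\beta)<M_X(\sv),\qquad M_X(\sv')<M_Y(\sv'-\beta')
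\end{equation}
never hold together when $X,Y$ are the energy distributions of $\varrho$ and $\gamma_0$. Such pairs approximate any two finitely supported distributions: use a common support, positive weights for $X$, and positive rational weights for $Y$, realized by multiplicities. So (\ref{A6}) is excluded for all finitely supported $X,Y$. Taking first $Y$ and then $X$ to be an arbitrary point mass gives
\[
M_X(\sv)\le M_X(\sv'),\qquad M_Y(\sv'-\beta')\le M_Y(\sv-\beta)\qquad\text{for all }X,Y.
\]

The first inequality implies $s_\pm\le s'_\pm$. This is the comparison theorem for Gini means \cite{DL}, and we recall the argument. Let $X$ have weights proportional to $1$ and $e^{-vL}$ at $0$ and $L$, where $v$ is none of $s_\pm,s'_\pm$. As $L\to\infty$, $M_X(\sv)/L$ tends to the probability that a uniform point of $[s_-,s_+]$ exceeds $v$. A value $v\in(s'_+,s_+)$ or $v\in(s'_-,s_-)$ would therefore violate the inequality. In the same way, the second inequality gives $s'_\pm-\beta'\le s_\pm-\beta$. This proves (\ref{lip}).\hfill$\Box$

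\subsection{Appendix 2: Necessity in Theorem 3}

{\em Finite thermometers.} An {\em exponential sum} is a finite real combination of functions $e^{c\beta}$ with real $c$. Write the heat as $Q=\Tr(J_\beta\varrho)$. The matrix elements of $Z^\Box J_\beta$ are exponential sums, and this operator has the form (\ref{J}).

Let the spectrum of $H$ contain $0,\omega,2\omega,3\omega$, and let $j_0,\dots,j_3$ be the corresponding eigenvalues of $Z^\Box J_\beta$. Put $\mu=(s_++s_-)/2$ and $\delta=(s_+-s_-)/2$. From (\ref{J}),
\begin{equation}\label{B1}
\Lambda_\omega:=j_0j_2-j_1^2=\begin{cases}4c_+c_-e^{2\omega\mu}\sinh^2(\omega\delta),&\delta>0,\\ -c_1^2\omega^2e^{2\omega\mu},&\delta=0.\end{cases}
\end{equation}
So the exponential sum $\Lambda_\omega$ has no real zero. In both cases
\[
j_1j_3-j_2^2=e^{2\omega\mu}\Lambda_\omega,\qquad
j_0j_3-j_1j_2=2e^{\omega\mu}\cosh(\omega\delta)\,\Lambda_\omega .
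\]
Hence, for every $\omega>0$, both $e^{\omega\mu}$ and $C_\omega=\cosh(\omega\delta)$ are quotients of exponential sums. They extend to meromorphic functions of $\beta$ of order at most one.

Since $e^\mu=(e^{\mu/n})^n$, the order of any zero or pole of $e^\mu$ is divisible by every $n$. So there are none, and Hadamard's factorization theorem shows that $\mu$ is affine. Likewise $C_1=T_n(C_{1/n})$, with the Chebyshev polynomial $T_n$. So $C_1$ has no poles, and all $C_{1/n}$ are entire.

On a large disc $|\beta|\le R$ we have $|C_1|\le e^L$ with $0\leq L=O(R^{5/4})$. At a point of this disc write $C_{1/n}=\cosh w$. Then $\sinh(n|\operatorname{Re}w|)\le|\cosh nw|\le e^L$, so $n|\operatorname{Re}w|\le L+1$. Thus the entire functions $g_n=2n^2(C_{1/n}-1)$ satisfy
\[
\operatorname{Re}g_n\le2n^2\Big(\cosh\frac{L+1}n-1\Big)\ \longrightarrow\ (L+1)^2 ,
\]
and they converge to $\delta^2$ on the real axis. By the Borel--Carath\'eodory inequality they are locally bounded. By Vitali's theorem, $\delta^2$ extends to an entire function whose real part is at most $O(R^{5/2})$ on the disc. A second use of that inequality shows that $\delta^2$ is a polynomial of degree at most two.

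Suppose $\delta$ is not constant. Then $\delta^2=\alpha^2(\beta-\beta_0)^2+c$ with $\alpha>0$ and $c\ge0$. As $\beta\to\infty$,
\[
\ln(2C_1)=\alpha(\beta-\beta_0)+\frac{c}{2\alpha\beta}+O(\beta^{-2}).
\]
The logarithm of a positive quotient of exponential sums is asymptotically affine with an exponentially small error. Hence $c=0$.

Now take a single $H$ whose spectrum contains $0,1,2,\sqrt2,2\sqrt2$. By (\ref{B1}) and analytic continuation,
\[
\Lambda_1\,e^{2\sqrt2\mu}\sinh^2\big(\sqrt2\,\alpha(\beta-\beta_0)\big)
=\Lambda_{\sqrt2}\,e^{2\mu}\sinh^2\big(\alpha(\beta-\beta_0)\big)
\]
for all complex $\beta$. Since $\sqrt2$ is irrational, $\Lambda_1(\beta_0+i\pi k/\alpha)=0$ for $k=1,2,\dots$. As a function of $k$, this is a finite sum of geometric sequences with nonzero ratios. It must therefore vanish at $k=0$ too, contradicting $\Lambda_1(\beta_0)\ne0$. So $\delta$ is constant, and (\ref{aff}) follows from (\ref{lip}).

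\medskip\noindent
{\em Internal exchange.} The heat equals $\Tr(J(\sigma)\varrho)$ with $J(\sigma)$ linear in $\sigma$. By assumption, $J(\sigma)$ is a positive multiple of $J_{\theta(\sigma,H)}$. The states with $\theta=0$ span a hyperplane of the self-adjoint operators, which $J(\cdot)$ maps into a line. So $J(\cdot)$ has rank at most two. As $J_0$ and $J_1$ are not proportional, every $J_\beta$ is a linear combination of them.

Take the spectrum $0,\dots,5$. By the confluent Vandermonde determinant, the at most six distinct functions of the energy that occur in (\ref{J}) for $J_0,J_1,J_\beta$ are linearly independent on it. Hence $s_+(\beta)$ and $s_-(\beta)$ belong to the finite set $\{s_\pm(0),s_\pm(1)\}$. Being continuous, they are constant.\hfill$\Box$

\end{document}
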